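\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Approximation and extension at CR singularities]{The Baouendi--Tr\`eves theorem and wedge extension at CR singularities}
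\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Baouendi--Tr\`eves approximation theorem at CR singular points in general position of a smooth submanifold of $\C^N$ of dimension greater than $N$, in every codimension. The hypothesis is an explicit open and dense condition on the $2$-jet at a point of corank one. We also show that the local polynomial hull contains wedges in all directions of the Levi cone, and so obtain the extension theorem of Lewy and Boggess--Polking at such points. In particular, on a submanifold of codimension two in general position in $\C^N$, $N\geq 3$, the approximation theorem holds at every point.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\C^N$ be a smooth real submanifold. Near a point where the dimension of the complex tangent space is constant, the theory of CR functions rests on the theorem of Baouendi and Tr\`eves \cite{BT}: on a neighborhood that does not depend on the function, every continuous CR function is a uniform limit of holomorphic polynomials. CR functions therefore extend to the local polynomial hull, and the extension theorems of Lewy \cite{Lewy}, Boggess--Polking \cite{BP}, and Tumanov \cite{Tum} become statements about that hull. In codimension two and higher, however, a submanifold may have CR singular points that no small perturbation removes. None of these theorems applies there.

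For real surfaces in $\C^2$, approximation fails at elliptic points, by Bishop \cite{Bis}, and holds at hyperbolic points, by Forstneri\v c--Stout \cite{FS}. Much less is known when $\dim M>N$, so that the CR equations are nontrivial. Lebl, Noell, and Ravisankar proved extension theorems in codimension two for real-analytic data \cite{LNRs} and for submanifolds of $\C^n\times\R$ \cite{LNRl}. In \cite{LNR} they took up the problem of a CR singular Baouendi--Tr\`eves theorem. They proved approximation results in $\C^n\times\R$, and they showed that approximation of smooth CR functions fails on both $w=|z_1|^2-|z_2|^2$ and $w=\bar z_1z_2$. For the second manifold they also showed that the local hull is a neighborhood of the origin. Nacinovich and Porten \cite{NP} proved extension at weakly pseudoconcave singularities for a class of functions defined by iterated approximation, assuming that extension holds at the nearby CR points.

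We show that these failures are exceptional. Whenever $\dim M>N$, the Baouendi--Tr\`eves theorem holds for all continuous CR functions at a CR singular point in general position (Theorem~\ref{thm:main}). Only the quadratic part of one defining equation enters the hypothesis. There is no assumption of analyticity, convexity, or minimality. We also show that the local hull contains a wedge in every direction of the Levi cone at the singular point (Theorem~\ref{thm:hull}). Thus all CR functions extend to these wedges, and to a fixed full neighborhood when the Levi cone is the whole normal space. See Section~\ref{sec:statements} for precise statements.

The proof starts by slicing $M$ along an elliptic direction and filling the slices with Bishop discs (Section~\ref{sec:discs}). Huang--Yin \cite{HY} and Burcea \cite{Bur} used this construction in codimension two for the Levi-flat Plateau problem. In Section~\ref{sec:hulls} we iterate it on auxiliary manifolds to obtain wedges in the hull.

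The main difficulty is to prove that CR functions extend along the discs. A disc may be much larger than its distance from the singular set, so local approximation at CR points does not suffice. In Section~\ref{sec:ext} we propagate the extension one CR orbit at a time. Here we use isotopies of discs with boundaries in a wedge, a technique from the theory of removable singularities (see \cite{MP}).

Two elliptic directions then give two manifolds with boundary $M$, whose union is a generic manifold with a corner. In Section~\ref{sec:corner} we prove approximation on it, with a Mittag-Leffler kernel in place of the Gaussian. Section~\ref{sec:orbits} supplies the required information on CR orbits, and Section~\ref{sec:examples} tests the hypotheses on examples.

\section{CR functions and the quadratic part}\label{sec:statements}

Throughout, $M\subset\C^N$ is a $C^\infty$ submanifold of dimension $m>N$. The \emph{corank} of $p\in M$ is the complex codimension of $T_pM+iT_pM$, and $S$ is the set of points of positive corank. In the situations below $S$ is nowhere dense, and so it is the set of CR singular points. A \emph{CR function} is a continuous function on $M$ that satisfies the tangential Cauchy--Riemann equations on $M\setminus S$ in the sense of distributions.

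\begin{defn}
We say that the \emph{Baouendi--Tr\`eves theorem holds at $q\in M$} if every neighborhood $U\subset M$ of $q$ contains a compact neighborhood $K$ of $q$ such that every CR function on $U$ is a uniform limit on $K$ of holomorphic polynomials.
\end{defn}

This is the fixed-neighborhood approximation property of \cite{LNR} for the largest class of functions considered there.

Let $q$ have corank one, and put $n=m-N+1\geq2$. There are affine coordinates $Z=(z,w,\zeta)\in\C^n\times\C\times\C^k$ centered at $q$ in which $M$ is given by
\begin{equation}\label{eq:M}
w=\rho(z,t),\qquad \Im\zeta=h(z,t),\qquad t=\Re\zeta,
\end{equation}
where $G=(\rho,h)$ and its differential vanish at $0$. The codimension of $M$ is $k+2$. We identify $\sN=\C\times\R^k$, where $G$ takes its values, with the normal space $\{z=0,\ t=0\}$. The \emph{quadratic part} of $M$ is the second order part of $\rho(z,0)$ with its holomorphic terms removed:
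\[
Q(z)=A(z,z)+\overline{B(z,z)}.
\]
Here $A(u,v)$ is linear in $u$ and conjugate linear in $v$, and $B$ is symmetric and bilinear. Up to a nonzero factor and a linear change of $z$, $Q$ is independent of the coordinates.

\begin{defn}
We say:
\begin{enumerate}[(i)]
\item $Q$ is \emph{nondegenerate} if the real linear map $z\mapsto\bar\partial Q(z)$ is invertible.
\item $Q$ is \emph{flat} if $A$ is a complex multiple of a Hermitian form.
\item $e\in\C^n$ is an \emph{elliptic direction} if $|A(e,e)|>2|B(e,e)|$.
\end{enumerate}
The \emph{Levi form} at $q$ is $\sL(e)=\sum G_{z_i\bar z_j}(0)e_i\bar e_j\in\sN$. The \emph{Levi cone} $\Gamma$ is the interior of the convex hull of $\sL(\C^n)$.
\end{defn}

In codimension two, (i) is the transversality condition of Garrity \cite{Gar}. It differs from the condition $\det A\neq0$, which some authors call by the same name.

\begin{thm}\label{thm:main}
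Let $q\in M$ have corank one, and suppose that $Q$ is not flat. The Baouendi--Tr\`eves theorem holds at $q$ in each of the following cases:
\begin{enumerate}[(i)]
\item $Q$ is nondegenerate and does not vanish identically on a complex hyperplane through the origin.
\item $Q$ has an elliptic direction, $M$ is minimal at every point of $M\setminus S$, and $S$ contains no submanifold of codimension two in $M$.
\end{enumerate}
\end{thm}

If $Q$ vanishes on a hyperplane $H$, then $\bar\partial Q$ maps $H$ into a complex line. So the last condition in (i) is automatic for $n\geq3$. For $n=2$ it is necessary: every nondegenerate nonflat $Q$ that violates it is the quadratic part of a counterexample (Example~\ref{ex:line}). Part (ii) allows degenerate singularities. We do not classify the flat points at which approximation holds, and we do not treat higher corank.

We write $\widehat K$ for the polynomial hull of $K$.

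\begin{thm}\label{thm:hull}
Let $q\in M$ have corank one. Suppose that $Q$ is not flat and has an elliptic direction. For every compact neighborhood $K\subset M$ of $q$ and every closed cone $\Gamma'\subset\Gamma\cup\{0\}$, there is $\delta>0$ such that $\widehat K$ contains
\begin{equation}\label{eq:wedge}
\{p+v: p\in M,\ |p-q|<\delta,\ v\in\Gamma',\ |v|<\delta\}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:ext}
Under the hypotheses of Theorem~\ref{thm:main}, for every closed cone $\Gamma'\subset\Gamma\cup\{0\}$ there is $\delta>0$ such that every CR function on $M$ extends continuously to \eqref{eq:wedge} and holomorphically to its interior. If $\Gamma=\sN$, all CR functions on $M$ extend holomorphically to one neighborhood of $q$ in $\C^N$.
\end{cor}

\begin{proof}
An elliptic direction exists in case (i) by Lemma~\ref{lem:quadric}. Polynomials that converge uniformly on $K$ converge uniformly on $\widehat K$.
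\end{proof}

The cone $\Gamma$ is optimal whenever some component of $\sL$ is definite; see Remark~\ref{rem:sharp}.

\begin{cor}\label{cor:generic}
Let $m>N$ and $d=2N-m\geq2$. For a residual set of embeddings of an $m$-manifold in $\C^N$, the points of corank one form a submanifold of dimension $d-2$, and the Baouendi--Tr\`eves theorem holds outside a countable union of submanifolds of dimension at most $d-3$. For $d=2$ it holds at every point.
\end{cor}

\begin{proof}
Jets of corank $r$ have real codimension $2r(n-1+r)$, and $m-2n=d-2$. Among the $2$-jets of corank one, those for which $Q$ is flat, is degenerate, or vanishes on a hyperplane form a semialgebraic set with empty interior. Apply Thom's transversality theorem to the strata of these sets. Off $S$, use \cite{BT}.
\end{proof}

So in codimension two and in general position, the classes $\mathit{CR}$ and $\mathit{CR}_P$ of \cite{LNR} coincide.

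\section{Bishop discs in an elliptic direction}\label{sec:discs}

Fix $0<\alpha<1$. The discs in the next theorem were constructed by Bishop \cite{Bis} as perturbations of small ellipses. The regularity is due to Kenig--Webster \cite{KW} and Huang \cite{Hua}.

\begin{thm}\label{thm:KW}
Let $M^\sharp\subset\C^\mu$ be a smooth submanifold of dimension $\mu$ whose complex tangent space at $0$ is the $z_1$-axis, with Bishop invariant less than $1/2$. Near $0$, the complex points of $M^\sharp$ form a submanifold $\Sigma$ of codimension two, and $M^\sharp$ bounds a $(\mu+1)$-dimensional manifold $\widetilde M$ that is smooth up to $M^\sharp$. The set $\widetilde M\setminus\Sigma$ is foliated by a smooth $(\mu-1)$-parameter family of closed analytic discs attached to $M^\sharp$. Each disc is a graph over a smooth Jordan domain in the $z_1$-plane. As $p$ tends to a point of $\Sigma$, the disc through $p$, suitably parametrized, tends to a constant in $C^{1,\alpha}$.
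\end{thm}

By the \emph{graph} of an $\sN$-valued function $G(z,t)$ we mean the set $(w,\Im\zeta)=G(z,t)$. We write $z=(z_1,z')$.

\begin{lemma}\label{lem:discs}
Let $G(z,t,c)$ be smooth, with a parameter $c\in\R^j$. Suppose the graph for $c=0$ has the form \eqref{eq:M} and has the elliptic direction $e$. There is a smooth $\widetilde G(z,t,c,s)$, defined near $0$, with
\[
\widetilde G(z,t,c,0)=G(z,t,c),\qquad \partial_s\widetilde G(0)=\sL(e),
\]
such that for $s>0$ the point of the graph of $\widetilde G(\cdot,\cdot,c,s)$ over $(z,t)$ lies on an analytic disc attached to the graph of $G(\cdot,\cdot,c)$. The disc shrinks to $0$ as $(z,t,c,s)\to0$.
\end{lemma}

\begin{proof}
Take $e=(1,0,\ldots,0)$. Regard $y=(\Re z',\Im z',c)$ as the real part of new complex variables. The equations $(w,\Im\zeta)=G$ and $\Im y=0$ define a manifold $M^\sharp$ in $(z_1,w,\zeta,y)$-space, with Bishop invariant $|B(e,e)|/|A(e,e)|$. Theorem~\ref{thm:KW} applies to it, and $y$ is constant on each disc. We may parametrize $\widetilde M$ by $(z,t,c,s)$, $s\geq0$, where $s=0$ on the boundary. This defines $\widetilde G$, which we extend smoothly to $s<0$. We have $\partial_s\widetilde G(0)\neq0$, and it remains to find the direction of this vector.

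Take a small disc with $c=0$. Let $\delta z$ and $\delta t$ be the differences between the boundary values of $z$ and $t$ and their values at the center. Conjugate harmonic functions have the same variance on the circle, and $dh(0)=0$. Hence $\|\delta t\|=o(\|\delta z\|)$ in the normalized $L^2$ norm. The value of $(w,\Im\zeta)$ at the center is the mean of $G$ over the boundary. Since $\delta z$, $\delta t$, and $(\delta z_1)^2$ have mean zero, Taylor's formula gives
\[
(w,\Im\zeta)-G(z,t,0)=\|\delta z\|^2\bigl(\sL(e)+o(1)\bigr)
\]
at the center. Thus $\partial_s\widetilde G(0)$ is a positive multiple of $\sL(e)$, and we rescale $s$.
\end{proof}

Applied to $M$ without parameters, the lemma gives a generic manifold $Y_e$ of dimension $m+1$ with boundary $M$. We call its discs the \emph{Bishop discs} in the direction $e$, and their boundaries the \emph{Bishop circles}. The circles foliate $M\setminus\Sigma_e$, where $\Sigma_e$ corresponds to $\Sigma$.

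To describe $\Sigma_e$, let $\bar L_j$ be the vector fields on $M$ with $\bar L_jz=0$, $\bar L_j\zeta=0$, and $\bar L_j\bar z_i=\delta_{ij}$. Put $g_j=\bar L_j\rho$. Then $T^{0,1}M$ consists of the vectors $\sum a_j\bar L_j$ with $\sum a_jg_j=0$, and
\begin{equation}\label{eq:S}
S=\{g=0\}\subset\Sigma_e=\Bigl\{\sum\bar e_jg_j=0\Bigr\}.
\end{equation}
In particular, the Bishop circles avoid $S$.

Suppose again that $e=(1,0,\ldots,0)$. By \eqref{eq:S}, off $\Sigma_e$ the differential $dz'$ maps the complex tangent space $T^cM$ onto $\C^{n-1}$. The discs near a given one are parametrized by a smooth embedding
\[
\Psi\colon\overline\D\times P\to Y_e,\qquad P\subset\R^{m-1}\text{ open},
\]
holomorphic in $\sigma\in\D$, and $z'$ is a function on $P$. Because $A(e,e)\neq0$, the slices $z'=\text{const}$ of $Y_e$ are generic in $\C^{k+2}$. So if $c_1,\ldots,c_{k+1}$ is a basis of $\ker dz'$ at a point of $P$, then
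\begin{equation}\label{eq:frame}
\partial_\sigma\Psi,\ \partial_{c_1}\Psi,\ldots,\partial_{c_{k+1}}\Psi
\quad\text{are linearly independent over $\C$ at each point of $\overline\D$.}
\end{equation}

\section{Wedges in the hull}\label{sec:hulls}

Elliptic directions alone need not generate the Levi cone. We reach the other directions by bending $M$ inside the part of the hull that has already been constructed.

Fix $K$. Call a list $v_1,\ldots,v_j\in\sN$ \emph{attainable} if there is a smooth $G(z,t,s)$, $s\in\R^j$, defined near $0$, with the following properties: $G(z,t,0)=G(z,t)$, $\partial_{s_i}G(0)=v_i$, and the point of the graph over $(z,t)$ lies in $\widehat K$ whenever $(z,t,s)$ is small and all $s_i\geq0$. Write $a(v)$ for the component of $v\in\sN$ in $\C$, so that $a(\sL(e))=A(e,e)$.

\begin{lemma}\label{lem:bend}
Let $v$ belong to an attainable list, and let $e\in\C^n\setminus\{0\}$ satisfy $|a(v)|>2|B(e,e)|$ and $a(v)+A(e,e)\neq0$. Then the list remains attainable when $v+\sL(e)$ is appended.
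\end{lemma}

\begin{proof}
Say $v=v_1$ and $e=(1,0,\ldots,0)$. Put
\[
\psi(z_1)=|z_1|^2+\Re(\eta\bar z_1^2),\qquad \eta=-2\overline{B(e,e)}/a(v).
\]
Then $\psi\geq0$. With a new parameter $c\in\C$, define
\[
G'(z,t,s,c)=G\bigl(z,t,s_1+\psi(z_1-c),s_2,\ldots,s_j\bigr).
\]
Near $0$, its graphs lie in $\widehat K$ when all $s_i\geq0$. For $(s,c)=0$ we have $G'=G(z,t)+\psi(z_1)v+O(3)$. The first component has no $\bar z_1^2$ term, and its $|z_1|^2$ term is not zero. So $e$ is elliptic for this graph, with Levi form $v+\sL(e)$.

Let $\widetilde G(z,t,s,c,s')$ be given by Lemma~\ref{lem:discs}. By the maximum principle its graphs lie in $\widehat K$ near $0$ when $s'$ and all $s_i$ are nonnegative. Now set $c=z_1$. The function $\widetilde G(z,t,s,z_1,s')$ equals $G(z,t,s)$ for $s'=0$, and its $s'$-derivative at $0$ is $v+\sL(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Let $e_0$ be elliptic. By Lemma~\ref{lem:discs}, $v_0=\sL(e_0)$ is attainable. As $Q$ is not flat, the vectors $e$ with $A(e,e)\notin\R\,a(v_0)$ are dense. For such an $e$, the line $a(v_0)+\R A(e,e)$ has positive distance from $0$. For small $\epsilon$ we may therefore apply Lemma~\ref{lem:bend} to $\epsilon e$ any number of times, appending $v_0+j\epsilon^2\sL(e)$ for $j=1,2,\ldots$. The directions of these vectors tend to that of $\sL(e)$. Doing this for finitely many $e$, we get an attainable list $\{v_i\}$ that generates a convex cone containing $\Gamma'\setminus\{0\}$ in its interior.

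A unit vector $v\in\Gamma'$ can be written as $\sum\mu_iv_i$ with all $\mu_i>0$. As $(z,t,\epsilon)\to0$, the maps
\[
s\mapsto\epsilon^{-1}\bigl(G(z,t,\epsilon s)-G(z,t,0)\bigr)
\]
converge in $C^1$ near $\mu$ to the surjective linear map $s\mapsto\sum s_iv_i$. So for small $(z,t,\epsilon)$ they map a small neighborhood of $\mu$ onto a set containing a fixed neighborhood of $v$. Compactness of the set of unit vectors in $\Gamma'$ finishes the proof.
\end{proof}

\section{Extension along Bishop discs}\label{sec:ext}

A \emph{CR path} is a finite concatenation of trajectories of smooth sections of $T^cM$ over $M\setminus S$. The \emph{CR orbit} of a point is the set of endpoints of CR paths that start there.

\begin{defn}
An elliptic direction $e$ is \emph{accessible} if for every neighborhood $U\subset M$ of $0$ there is a neighborhood $V$ of $0$ such that each point of $V\setminus S$ is joined to $\Sigma_e\setminus S$ by a CR path in $U\setminus S$.
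\end{defn}

\begin{thm}\label{thm:moments}
If $e$ is an accessible elliptic direction, then $0$ has a neighborhood $V$ in $M$ such that every CR function on $M$ extends holomorphically along each Bishop disc in the direction $e$ whose boundary meets $V$.
\end{thm}

We use the following facts from Sussmann \cite{Sus}. Each orbit $\sO$ is an injectively immersed submanifold, and we always give it its manifold topology. Each vector tangent to an orbit is the value of a smooth local vector field tangent to all orbits. So the dimension of the orbits is lower semicontinuous. The flow of a field tangent to all orbits preserves each orbit. Given $x,x'\in\sO$, there is a composition of flows of sections of $T^cM$ that takes $x$ to $x'$ and whose differential with respect to the flow times has rank $\dim\sO$.

Each orbit is a CR manifold of CR dimension $n-1$, and CR functions restrict to CR functions on it, by \cite{BT}. It need not be generic. A \emph{chart} for a compact set $C\subset\sO$ is a polynomial map $\pi\colon\C^N\to\C^{N'}$, $N'=\dim\sO-(n-1)$, that embeds a neighborhood $\omega\subset\sO$ of $C$ as a generic submanifold $\omega'$. Then $\pi\colon\omega\to\omega'$ is a CR diffeomorphism, and we denote its inverse by $\pi^{-1}$.

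For $x\in\omega'$ and $v\in\C^{N'}$, a \emph{wedge at $(x,v)$} is a set
\[
\{x'+\epsilon v': x'\in\omega',\ |x'-x|<\delta,\ |v'-v|<\delta,\ 0<\epsilon<\delta\}.
\]
Up to shrinking it depends only on $v$ modulo $T_x\omega'$, and it is a neighborhood of $x$ if $v$ is tangent. Extensions to wedges are understood to be holomorphic and continuous up to the edge. We need three known results for smooth generic submanifolds; see also \cite{MP}.
\begin{enumerate}[(a)]
\item If the submanifold is a single CR orbit, then at each point there is a wedge to which all CR functions extend. This is the theorem of J\"oricke \cite{Jor} and Merker \cite{Mer}.
\item The directions $v$ such that a given function extends to a wedge at $(x,v)$ form a convex set. This is the edge-of-the-wedge theorem \cite{AH}.
\item The extension to a small wedge is unique. If its boundary values are smooth, it is smooth up to the edge in smaller wedges \cite[Chapter~VII]{BER}.
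\end{enumerate}

Fix a CR function $f$ on $M$ and put $\mathbf f=(f,Z)$. Including the coordinates $Z$ will let us lift discs from a chart to $\C^N$. Given a chart, let $\sW$ be the open set of pairs $(x,v)$ such that $\mathbf f\circ\pi^{-1}$ extends to a wedge at $(x,v)$. Denote the extensions by $\mathbf F$.

Suppose $\pi_1$ and $\pi_2$ are charts at the same point and $(x,v)\in\sW_1$. Let $Z_1$ be the extension of $\pi_1^{-1}$, and put $\Lambda=\pi_2\circ Z_1$. By (c), $\Lambda$ is smooth up to the edge. Its differential at $x$ is complex linear and maps one generic tangent space onto the other, so it is invertible. Hence $\Lambda$ maps a small wedge at $(x,v)$ biholomorphically onto a set containing a wedge at $(\Lambda(x),\Lambda'(x)v)$. This pair belongs to $\sW_2$, and
\begin{equation}\label{eq:change}
\mathbf F_1=\mathbf F_2\circ\Lambda.
\end{equation}

\begin{lemma}\label{lem:fibers}
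In every chart, the fibers of $\sW\to\omega'$ are nonempty and convex.
\end{lemma}

\begin{proof}
Convexity is (b). By the preceding paragraph it suffices to find, for each $x\in\sO$, one chart at $x$ with nonempty fiber. This is trivial if $\sO$ is a complex manifold, so assume it is not. Then $N'\geq2$.

Take a CR path $\gamma$ from $x$ given by a composition of flows of full rank. The orbit of $x$ in any neighborhood of $\gamma$ in $\sO$ is open. Almost every linear map $\pi\colon\C^N\to\C^{N'}$ is a chart for $\gamma$. Indeed, failure to be injective on $T_p\sO+iT_p\sO$ is a condition of real codimension two on $\pi$, and $p\in\gamma$ depends on one parameter. Identifying two distinct points of $\gamma$ is a condition of real codimension at least four, and the pair depends on two parameters. Now apply (a) to the image of the open orbit.
\end{proof}

Let $\sA\subset C(\partial\D)$ be the disc algebra. We use the same letter for vectors and matrices with entries in $\sA$. In a given chart, a pair of discs $\phi,X\in\sA$ is \emph{admissible} if $(\phi(\sigma),X(\sigma))\in\sW$ for all $\sigma\in\partial\D$. By compactness and the uniqueness in (c), there is $\eta>0$ such that for all small $\epsilon>0$ the map
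\begin{equation}\label{eq:comp}
\psi\mapsto\mathbf F\circ\psi|_{\partial\D},\qquad \psi\in\sA,\quad \|\psi-\phi-\epsilon X\|_\infty<\eta\epsilon,
\end{equation}
is a well-defined holomorphic map into $C(\partial\D)$. We call the pair \emph{extendible} if this map takes values in $\sA$ for all small $\epsilon$. By the identity theorem it is enough to check this on a nonempty open subset of the ball.

\begin{lemma}\label{lem:pairs}
\leavevmode
\begin{enumerate}[(i)]
\item If $(\phi,X)$ is extendible, then $\mathbf f\circ\pi^{-1}\circ\phi\in\sA$.
\item Extendibility is invariant under homotopies of admissible pairs. In particular, it does not depend on $X$.
\item Let $\Delta$ be an analytic disc whose boundary is a smooth curve in $\sO$ with charts $\pi_1,\pi_2$. Let $E\in\sA$ be an $N\times N'$ matrix whose columns lie in $T\sO+iT\sO$ along the boundary, and suppose $(d\pi_2\circ\Delta)E$ is invertible on $\overline\D$. If $(\pi_1\circ\Delta,X)$ is extendible, then so is $(\pi_2\circ\Delta,X_2)$ for some $X_2$.
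\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\epsilon\to0$. For (ii), note that $\eta$ and the range of $\epsilon$ can be chosen uniformly along a homotopy. For fixed $\epsilon$ the maps \eqref{eq:comp} are then analytic continuations of one another. Two choices of $X$ are homotopic by Lemma~\ref{lem:fibers}.

For (iii), put $\phi=\pi_1\circ\Delta$. Since $Z_1\circ\psi\in\sA$ throughout the ball, differentiation in constant directions gives $Z_1'\circ\psi\in\sA$. Letting $\epsilon\to0$, we get $D=Z_1'\circ\phi\in\sA$. On the circle $D\,d\pi_1$ is the identity on $T\sO+iT\sO$. So $E=D(d\pi_1\circ\Delta)E$ on the circle, and hence on $\overline\D$. It follows that
\[
\Lambda'\circ\phi=(d\pi_2\circ\Delta)D
\]
is invertible in $\sA$. For small $\epsilon$, the same is true of $\Lambda'\circ(\phi+\epsilon X)$. Thus $\psi\mapsto\Lambda\circ\psi$ is a local biholomorphism of $\sA$ near $\phi+\epsilon X$. It sends this disc to $\pi_2\circ\Delta+\epsilon X_2+o(\epsilon)$, where $X_2=(\Lambda'\circ\phi)X$. Now \eqref{eq:change} shows that $(\pi_2\circ\Delta,X_2)$ is extendible.
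\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Take $e=(1,0,\ldots,0)$ and write $\Sigma=\Sigma_e$. For $p\notin\Sigma$ near $0$, let $\Delta_p$ be the Bishop disc and $C_p$ the Bishop circle through $p$. Call $p$ \emph{good} if $C_p$ is a smooth curve in the orbit of $p$ and has a chart $\pi$ in which some pair $(\pi\circ\Delta_p,X)$ is extendible. By Lemma~\ref{lem:pairs}(i), $f$ then extends along $\Delta_p$.

{\bf First step}: If $x\in\Sigma\cap\sO$, then all points of $\sO\setminus\Sigma$ near $x$ are good.

Choose affine coordinates $(Z^1,Z^2,Z^3)$ centered at $x$ such that $T_xM=\{\Im Z^2=0,\ \Im Z^3=0\}$ and $T_x\sO=\{\Im Z^2=0,\ Z^3=0\}$. Then $\pi=(Z^1,Z^2)$ is a chart at $x$. Take a wedge at some $(0,v)\in\sW$ on which $\mathbf F$ is defined. If $\phi$ is a small disc attached to $\omega'$, then $\phi+\epsilon v$ has its boundary in this wedge for $0<\epsilon\leq\delta/2$. For $\epsilon=\delta/2$ the whole disc lies in the wedge. By the identity theorem, $(\phi,v)$ is extendible. In particular, $\pi^{-1}\circ\phi$ bounds an analytic disc.

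By the theory of Bishop's equation \cite[Chapter~VI]{BER}, a $C^{1,\alpha}$-small disc attached to $M$, or to $\omega'$, is uniquely determined by its $Z^1$-component and its value at $1$, and these can be prescribed. Let $p\in\sO\setminus\Sigma$ be near $x$. Then $\Delta_p$ is small, and we may assume $\Delta_p(1)=p$. Let $\phi$ be the disc attached to $\omega'$ with the same $Z^1$-component and with $\phi(1)=\pi(p)$. Uniqueness on $M$ gives $\pi^{-1}\circ\phi=\Delta_p$ on the circle. So $p$ is good.

{\bf Second step}: Let $p\in\sO\setminus\Sigma$ be a limit of points $p_\nu$ in the interior of the set of good points of $\sO$. Suppose that $C=C_p$ meets no orbit of dimension less than $\dim\sO$. We show that $C$ is a smooth curve in $\sO$, and we construct a chart for it.

Parametrize the nearby discs by $\Psi$, with $\Delta_p=\Psi(\cdot,0)$ and $p=\Psi(1,0)$. Use $(\theta,c)\mapsto\Psi(e^{i\theta},c)$ as coordinates on $M$ near $C$. By semicontinuity, every orbit that meets $C$ has dimension exactly $\dim\sO$. So near each point of $C$ there is a smooth distribution of rank $\dim\sO$ that is tangent to all orbits. It equals $T\sO$ at points of $\sO$. Project $\partial_\theta$ orthogonally to these distributions and patch by a partition of unity. The resulting field is tangent to all orbits. It equals $\partial_\theta$ on each nearby Bishop circle that is a smooth curve in $\sO$, and by continuity also on $C$. Hence $C$ is a trajectory of this field in $\sO$, and $C_{p_\nu}\to C$ in $\sO$.

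A neighborhood of $C_{p_\nu}$ in $\sO$ is a union of Bishop circles. So $T\sO=\R\partial_\theta\oplus H_\nu$ along $C_{p_\nu}$, with $H_\nu\subset\R^{m-1}$ independent of $\theta$. In the limit, $T\sO=\R\partial_\theta\oplus H$ along $C$. Since $T^cM\subset T\sO$, the differential $dz'$ maps $H$ onto $\C^{n-1}$. Choose the basis in \eqref{eq:frame} so that $c_1,\ldots,c_l$ span $H\cap\ker dz'$. Then $N'=n+l$. Let $E$ be the matrix whose columns are $\partial_\sigma\Psi,\partial_{c_1}\Psi,\ldots,\partial_{c_l}\Psi$ and the derivatives of $\Psi$ along $n-1$ vectors of $H$ that $dz'$ maps to a complex basis.

Put $W=(w,\zeta)$. Subtract from each $\partial_{c_i}\Psi$, $i\leq k+1$, the multiple of $\partial_\sigma\Psi$ that removes its $z_1$-component. By \eqref{eq:frame}, the $W$-components of the results form an invertible holomorphic matrix, which we regard as a function of $z_1$ on a closed Jordan domain. By Mergelyan's theorem there is a polynomial matrix $\Pi(z_1)$ uniformly close to the first $l$ rows of its inverse. Set
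\[
\pi(z,W)=\bigl(z,\Pi(z_1)W\bigr).
\]
Then $(d\pi\circ\Delta_p)E$ is invertible on $\overline\D$. Also $\pi$ is injective on $C$, because $z_1$ is. So $\pi$ is a chart for $C$, and for $C_{p_\nu}$ when $\nu$ is large. The spaces $H_\nu$ give matrices $E_\nu\to E$. By Lemma~\ref{lem:pairs}(iii), for large $\nu$ the disc $\pi\circ\Delta_{p_\nu}$ belongs to an extendible pair in this chart.

{\bf Third step}: Under the same assumptions, all points of $\sO$ near $p$ are good.

We use the standard perturbation argument for discs attached to maximally real manifolds (compare \cite{Glo}). Let $\sM$ be the set of discs attached to $\omega'$ that are $C^{1,\alpha}$-close to $\pi\circ\Delta_p$ and on which $z'$ is constant. Expand a variation with zero $z'$-component in the first $l+1$ columns of $(d\pi\circ\Delta_p)E$, with holomorphic coefficients $\xi_0,\ldots,\xi_l$. Along the circle, its class modulo $T\omega'$ is represented by
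\begin{equation}\label{eq:RH}
\bigl(\Re(\bar\sigma\xi_0),\ \Im\xi_1,\ldots,\Im\xi_l\bigr).
\end{equation}
By the Schwarz formula this operator is onto $C^{1,\alpha}(\partial\D,\R^{l+1})$. Its kernel has dimension $l+3$, and the values of the kernel at $1$ fill $T\omega'\cap\ker dz'$. By the implicit function theorem $\sM$ is a manifold of dimension $\dim\sO+2$, which we take to be connected, and $\phi\mapsto\phi(1)$ is a submersion onto a neighborhood of $\pi(p)$ in $\omega'$.

The same argument applies to $M$ itself, with the full frame \eqref{eq:frame}. The discs near $\Delta_p$ that are attached to $M$ and have constant $z'$ thus form a manifold of dimension $m+2$. The Bishop discs, composed with automorphisms of $\D$, form an injective family of the same dimension. By invariance of domain, they account for all such discs near $\Delta_p$.

By Lemma~\ref{lem:fibers} and a partition of unity, $\sW$ has a smooth section over $\pi(C)$. Since \eqref{eq:RH} is onto, this section agrees modulo $T\omega'$ with some $X\in\sA$. After shrinking $\sM$, the pair $(\phi,X)$ is admissible for every $\phi\in\sM$. By the second step and Lemma~\ref{lem:pairs}(ii), it is extendible for $\phi=\pi\circ\Delta_{p_\nu}$, and so for all $\phi\in\sM$. Then $\pi^{-1}\circ\phi$ bounds an analytic disc close to $\Delta_p$ with constant $z'$. This is a Bishop disc, and $\pi^{-1}(\phi(1))$ is good.

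{\bf Fourth step}: We construct neighborhoods $V_j$ of $0$, independent of $f$, such that each point of $V_j\setminus\Sigma$ whose orbit has dimension at most $j$ is good. Then $V=V_m$ proves the theorem.

Any small $V_0$ will do. Given $V_{j-1}$, choose a neighborhood $U\subset V_{j-1}$ of $0$ such that all Bishop circles meeting $U$ lie in $V_{j-1}$. Let $V_j\subset U$ be given by accessibility. Suppose $\dim\sO=j$ and $p\in(\sO\cap U)\setminus\Sigma$. If $C_p$ met an orbit of smaller dimension, it would contain a good point of that orbit and would lie in it. This is impossible, as $p\in\sO$.

Consider the points of $\sO\cap U$ that have a neighborhood in $\sO$ all of whose points off $\Sigma$ are good. They form an open set. It contains $\Sigma\cap\sO\cap U$ by the first step, and so it is closed in $\sO\cap U$ by the third. Hence it contains every CR path in $\sO\cap U$ that ends on $\Sigma$, and therefore all of $\sO\cap V_j$.
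\end{proof}

\section{Baouendi--Tr\`eves for a manifold with a corner}\label{sec:corner}

\begin{thm}\label{thm:two}
Suppose $M$ is given by \eqref{eq:M} and has accessible elliptic directions $e_+$ and $e_-$ such that $A(e_+,e_+)/A(e_-,e_-)$ is not a positive number. Then the Baouendi--Tr\`eves theorem holds at $0$.
\end{thm}

We write $dZ=dZ_1\wedge\cdots\wedge dZ_N$. On a generic manifold, a continuous function $f$ is CR exactly when $f\,dZ$ is closed in the sense of currents.

\begin{lemma}\label{lem:CRext}
Let $e$ be an accessible elliptic direction. On a fixed neighborhood of $0$ in $Y_e$, every CR function $f$ on $M$ has a continuous extension $F$ such that $F\,dZ$ is closed on $Y_e\setminus M$.
\end{lemma}

\begin{proof}
Define $F$ on each disc by Theorem~\ref{thm:moments}. It is continuous off $\Sigma_e$ by the Poisson formula, and at $\Sigma_e$ by the maximum principle. Write
\[
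\Psi^*(F\,dZ)=d\sigma\wedge\sum_{j\geq0}\alpha_j\sigma^j+\sum_{j\geq0}\beta_j\sigma^j,
\]
where $\alpha_j$ and $\beta_j$ are continuous forms on $P$. The pullback of this form to $\partial\D\times P$ is closed, since the circles avoid $S$. Taking Fourier coefficients gives $d\beta_j=0$ and $d\alpha_j=(j+1)\beta_{j+1}$. These same equations say that the form is closed on $\D\times P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The hypotheses persist when $M$ is shrunk, so it suffices to treat CR functions $f$ on $M$. After multiplying $w$ by a constant, and rescaling and perhaps exchanging $e_\pm$, we have $A(e_\pm,e_\pm)=\pm1+i\kappa$ with $\kappa\in\R$. Let $\widetilde G_\pm$ be given by Lemma~\ref{lem:discs}. Write $z=x+iy$ and $X=(x,s,t)\in\R^N$. For $\pm s\geq0$, let $Z(X,y)$ be the point over $(z,t)$ of the graph of $\widetilde G_\pm(\cdot,\cdot,|s|)$. This map is continuous, and smooth on each side of $s=0$. Given $\epsilon>0$, we can arrange that near $0$
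\begin{equation}\label{eq:model}
Z(X,y)=(x+iy,\ s+i\kappa|s|,\ t)+R(X,y),\qquad \operatorname{Lip}R\leq\epsilon.
\end{equation}
Indeed, the one-sided differentials of $R$ at $0$ come only from the $\R^k$-components of $\sL(e_\pm)$. These become small when $\zeta$ is replaced by a small multiple of itself.

The two extensions of $f$ from Lemma~\ref{lem:CRext} define one continuous function $F(X,y)$. Let $\psi$ be a compactly supported continuous $(n-1)$-form that is smooth on each side of $s=0$. Apply Stokes' theorem on each side; a cutoff in $s$ justifies this for continuous closed forms. The boundary terms cancel, so
\begin{equation}\label{eq:closed}
\int F\,dZ\wedge d\psi=0.
\end{equation}

Put $[Z]^2=\sum Z_j^2$. The square of a chord of the curve $s+i\kappa|s|$ has argument at most $2\arctan|\kappa|<\pi$ in absolute value. Fix $\theta_0$ strictly between this number and $\pi$. If $\epsilon$ is small enough in terms of $\kappa$ and $\theta_0$, then \eqref{eq:model} gives
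\begin{equation}\label{eq:sector}
\bigl|\arg[Z(X,y)-Z(X_0,y_0)]^2\bigr|\leq\theta_0,\qquad
\bigl|[Z(X,y)-Z(X_0,y_0)]^2\bigr|\geq c|X-X_0|^2
\end{equation}
whenever $|y-y_0|\leq\epsilon|X-X_0|$ and $X\neq X_0$.

The Gaussian need not decay in this sector. For $0<\beta<1$, the entire function $E_\beta(\lambda)=\sum\lambda^j/\Gamma(1+\beta j)$ of Mittag-Leffler is $O(1/|\lambda|)$ outside the sector $|\arg\lambda|<\beta\pi$. Take $\beta\pi<\pi-\theta_0$ and put
\[
k_\tau(Z)=c_0\,\tau^NE_\beta\bigl(-\tau^2[Z]^2\bigr)^{2N},
\]
where $c_0>0$ is chosen so that $\int_{\R^N}k_\tau=1$. Whenever \eqref{eq:sector} holds,
\begin{equation}\label{eq:kernel}
\bigl|k_\tau\bigl(Z(X,y)-Z(X_0,y_0)\bigr)\bigr|\leq C\tau^N(1+\tau|X-X_0|)^{-2N}.
\end{equation}

Fix a small $r>0$ and a smooth $\chi(X)$ supported in $|X|<r$ and equal to $1$ for $|X|\leq r/2$. For $W\in\C^N$ define
\[
J_\tau(W,y)=\int_{\R^N}k_\tau\bigl(Z(X,y)-W\bigr)\chi(X)F(X,y)\det\frac{\partial Z}{\partial X}(X,y)\,dX.
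\]
This function is entire in $W$ and continuous in $y$. Let $W=Z(X_0,y_0)$, with $|X_0|\leq r/4$ and $|y_0|<\epsilon r/8$. In \eqref{eq:closed} take for $\psi$ the product of $k_\tau(Z-W)\chi(X)$ and a test form in $y$ of degree $n-1$. We have $dZ\wedge d\bigl(k_\tau(Z-W)\bigr)=0$. So the distributional $y$-derivatives of $J_\tau$ are integrals over the support of $d\chi$. By \eqref{eq:kernel} they are $O(\tau^{-N})$ for $|y|<\epsilon r/8$. Hence
\[
J_\tau(W,0)=J_\tau(W,y_0)+O(\tau^{-N}).
\]

We claim that $J_\tau(W,y_0)\to F(X_0,y_0)$ uniformly. By \eqref{eq:kernel} and uniform continuity of $F$, it suffices to prove this for $F=1$. Consider the Lipschitz homotopy
\[
(X,\lambda)\mapsto\lambda\bigl(Z(X,y_0)-W\bigr)+(1-\lambda)(X-X_0),\qquad0\leq\lambda\leq1.
\]
It replaces $\kappa$ and $R$ by $\lambda\kappa$ and $\lambda R$, so \eqref{eq:kernel} holds throughout. The form $k_\tau\,dZ$ is closed. By Stokes' theorem the integrals for $\lambda=1$ and $\lambda=0$ differ by a term supported where $d\chi\neq0$, which is $O(\tau^{-N})$. For $\lambda=0$ the integral tends to $1$. This proves the claim.

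Thus the entire functions $J_\tau(\cdot,0)$ converge uniformly to $f$ on a neighborhood of $0$ in $M$ that does not depend on $f$. We may replace them by Taylor polynomials.
\end{proof}

\section{CR orbits near a nondegenerate singularity}\label{sec:orbits}

It remains to verify accessibility. We start with the quadric $w=Q(z)$, which we identify with $\C^n$. Fang and Huang \cite{FH} showed that if $\det A\neq0$ and no CR point is minimal, then $Q$ is flat. We have to exclude even a single orbit that is not open.

\begin{lemma}\label{lem:quadric}
Suppose $Q$ is nondegenerate, is not flat, and does not vanish on a complex hyperplane through the origin. Then $Q$ has an elliptic direction, and $\C^n\setminus\{0\}$ is a single CR orbit of the quadric.
\end{lemma}

\begin{proof}
First, $Q$ is not holomorphic on any germ of a complex hypersurface. Suppose it were, and parametrize the germ by $z(\sigma)$. By polarization, $A(z(\sigma),z(\sigma'))+\overline{B(z(\sigma'),z(\sigma'))}$ is independent of $\sigma'$. Mixed derivatives show that $A$ vanishes on the span $H$ of the tangent spaces. As $A\neq0$, $H$ is a hyperplane, and the germ lies in a translate of $H$. Then $B$ also vanishes on $H$, a contradiction.

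In particular, $A(e,e)$ does not vanish identically on the cone $B(e,e)=0$. This gives an elliptic direction. It also follows that there is no orbit of codimension two, for it would be a complex hypersurface on which $Q$ is holomorphic. Since $\C^n\setminus\{0\}$ is connected, it suffices to rule out an orbit $\sO$ of codimension one.

Complexify $\C^n$ as $\C^n\oplus E$, where $E$ is the space of $(0,1)$ vectors. Let $b$ be the symmetric bilinear form with $dQ_x=b(x,\cdot)$. Away from $0$, the bundle $T^{0,1}$ is spanned by the linear vector fields
\[
Xx=b(x,u)v-b(x,v)u,\qquad u,v\in E.
\]
Let $\mathfrak g$ be the complex Lie algebra of matrices generated by these and their conjugates. Its elements are tangent to $\sO$. The complexified tangent space of $\sO$ at $x$ does not contain $E$, so it meets $E$ exactly in the kernel of $b(x,\cdot)$. Thus
\begin{equation}\label{eq:T}
b(x,Tx)=0\quad\text{for $x\in\sO$, if $T\in\mathfrak g$ has its range in $E$.}
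\end{equation}

Fix $Y\in\mathfrak g$, and put $\kappa(\xi)=b(\xi,Y\xi)$ for $\xi\in E$. We claim that $\kappa$ is a multiple of $b(\xi,\xi)$. The matrix $X$ is skew for $b$, and $X^3=\beta X$ with $\beta=b(u,v)^2-b(u,u)b(v,v)$. Hence
\[
T=X^2YX-XYX^2=-\tfrac13(\ad_X^3-\beta\ad_X)Y\in\mathfrak g.
\]
For this $T$, \eqref{eq:T} reads $d\kappa_\xi(X\xi)=0$ with $\xi=Xx$. This is a holomorphic polynomial equation for $b(x,\cdot)|_E=\bar\partial Q(x)$. By nondegeneracy, $\bar\partial Q(x)$ runs over a real hypersurface in $E^*$. So the equation holds identically, and for independent $u,v$ we may take $\xi=u$:
\[
b(u,u)\,d\kappa_u(v)=2b(u,v)\,\kappa(u).
\]
If $B\neq0$, this says that $\kappa(u)/b(u,u)$ is constant. If $B=0$, then $X^2=0$, and the same argument with $T=XYX=-\frac12\ad_X^2Y$ gives $\kappa=0$. The claim is proved.

Apply the claim to the conjugate fields $Yx=d\bar Q_x(u)v-d\bar Q_x(v)u$, where $u,v\in\C^n$. With $A^*(u,v)=\overline{A(v,u)}$, we have $\kappa(\bar e)=A^*(u,e)A(v,e)-A^*(v,e)A(u,e)$. So there is a constant $2$-form $\Omega$ such that
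\begin{equation}\label{eq:pencil}
A^*(\cdot,e)\wedge A(\cdot,e)=\overline{B(e,e)}\,\Omega\qquad\text{for all }e\in\C^n.
\end{equation}
If the right side vanished identically, the unimodular function $A(e,e)/A^*(e,e)$ would be killed by $\partial$ and so be locally constant. Then $Q$ would be flat. Thus $B\neq0$, and $\Omega$ is nonzero and decomposable. Both factors on the left of \eqref{eq:pencil} vanish on $\ker\Omega$, which has dimension $n-2$. So $A$ vanishes when either argument is in $\ker\Omega$. By \eqref{eq:pencil}, $B(e,e)$ is then invariant under translation by $\ker\Omega$. Nondegeneracy forces $n=2$.

Choose $e_1$ with $B(e_1,e_1)=0$ and $A(e_1,e_1)\neq0$. By \eqref{eq:pencil}, $A(\cdot,e_1)$ and $A^*(\cdot,e_1)$ have a common kernel $\C e_2$. In this basis $A$ is diagonal, and \eqref{eq:pencil} gives
\[
Q=a_1|z_1|^2+a_2|z_2|^2+\gamma\bar z_1\bar z_2,\qquad a_1\bar a_2\notin\R.
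\]
In the variables $(z_1,\bar z_2)$, the bundle $T^c$ is spanned by the complex linear fields with matrices
\[
R_s=s\begin{pmatrix}0&0\\a_1&\gamma\end{pmatrix}-\bar s\begin{pmatrix}\bar\gamma&\bar a_2\\0&0\end{pmatrix},\qquad s\in\C.
\]
The trace of $R_s$ is imaginary, and $\det R_s=|s|^2(a_1\bar a_2-|\gamma|^2)$ is not real for $s\neq0$.

A proper real subalgebra of $\mathfrak{sl}_2(\C)$ is either a real form or solvable. The traceless parts of the $R_s$ do not lie in a real form, since their determinants are not real. Nor do they generate a solvable algebra. Otherwise the two displayed matrices would be simultaneously triangular, and $\det R_s$ would be $0$ or $-|s\gamma|^2$. So the traceless parts generate $\mathfrak{sl}_2(\C)$. Taking commutators, we see that the real Lie algebra generated by the $R_s$ contains $\mathfrak{sl}_2(\C)$. As $SL_2(\C)$ is transitive on $\C^2\setminus\{0\}$, the orbit $\sO$ does not exist.
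\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases the elliptic directions form a nonempty open set. The argument of $A(e,e)$ is not constant on it, since $Q$ is not flat. By Theorem~\ref{thm:two} it suffices to show that every elliptic direction $e$ is accessible.

In case (ii), let $U$ be a small connected neighborhood of $0$. By \eqref{eq:S}, $U\setminus S$ is connected. Its orbits are open by minimality, so it is a single orbit. It meets $\Sigma_e$, because $\Sigma_e\cap U\not\subset S$.

In case (i), define $x\colon M\to\C^n$ by $g_j=Q_{\bar z_j}(x)$. By nondegeneracy this is possible, and $x=z+O(|t|+|z|^2)$. In the coordinates $(x,t)$ we have $S=\{x=0\}$ and $\Sigma_e=\{x\in\Sigma^0\}$, where $\Sigma^0\subset\C^n$ is a real subspace of dimension $2n-2>0$. At the origin $\bar L_j=\partial/\partial\bar x_j$. Off $S$, the bundle $T^{0,1}M$ is spanned by the fields
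\[
Q_{\bar z_i}(x)\bar L_j-Q_{\bar z_j}(x)\bar L_i.
\]
Substitute $(x,t)=(rx',t_0+rt')$. As $(r,t_0)\to0$, these fields converge in $C^\infty$ on compact sets to the corresponding fields of the quadric in the variable $x'$.

Let $|x'|=1$. By Lemma~\ref{lem:quadric} and \cite{Sus}, some composition of flows of the real and imaginary parts of the limit fields takes $x'$ to a point of $\Sigma^0\setminus\{0\}$, and is a submersion to $\C^n$ as a function of the flow times. So, with slightly different flow times, $\Sigma^0\setminus\{0\}$ is still reached after small changes of the fields and of the initial point. By compactness of the sphere, every point $(x,t_0)$ with $r=|x|>0$ and $(r,t_0)$ small is joined to $\Sigma_e\setminus S$ by a CR path of diameter $O(r)$. Thus $e$ is accessible.
\end{proof}

\section{Examples}\label{sec:examples}

The example $w=|z_1|^2-|z_2|^2$ of \cite{LNR} shows that nondegeneracy alone does not give approximation. We now examine the other hypotheses. Taking products with $\R^k$ gives counterexamples in every codimension.

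\begin{example}\label{ex:line}
Let $n=2$, and let $Q$ be nondegenerate, not flat, and zero on the line $z_1=0$. Then
\[
A(z,z)=a|z_1|^2+a'z_1\bar z_2+a''z_2\bar z_1,\qquad B(z,z)=\beta z_1^2+\beta'z_1z_2,
\]
with $(a',a'')\neq0$. Some $e=(1,\lambda)$ satisfies $|A(e,e)|\geq2|B(e,e)|$. Indeed, if $\beta'\neq0$ we can make $B(e,e)=0$, and otherwise we can make $A(e,e)$ large. After replacing $z_2$ by $z_2-\lambda z_1$ and rotating $w$, we may therefore assume $a\geq2|\beta|$. Define $M$ by
\[
w=Q(z)+\beta z_1^2+|z_1|^4.
\]
Since $w=O(|z_1|)$ on $M$, the function $f=w^{j+2}/z_1$ is CR and of class $C^j$ for each $j\geq1$. On $z_2=0$ the function $w$ is real and increases along rays. So for small $s>0$ the set $M\cap\{z_2=0,\ w=s\}$ is a small Jordan curve around $z_1=0$. The integral of $f\,dz_1$ over it is $2\pi is^{j+2}$, while for a polynomial in place of $f$ it is zero. Hence $f$ is not a uniform limit of polynomials on any neighborhood of $0$.
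\end{example}

\begin{example}
Minimality does not suffice without a condition on $Q$. Put $f=|z_1|^2+i|z_2|^2$, and define $M$ by $w=f^4$. The origin is the only CR singular point. Elsewhere $M$ has the CR structure of the quadric $w=f$, so it is minimal by Lemma~\ref{lem:quadric} and real-analyticity, and $f$ is CR. The attached discs $(r\sigma,0,r^8)$ and $(0,r\sigma,r^8)$ have the same center. On their boundaries $f$ equals $r^2$ and $ir^2$. So $f$ is not a uniform limit of polynomials near $0$.
\end{example}

\begin{example}
The condition on $S$ in Theorem~\ref{thm:main}(ii) cannot be dropped. Put $f=\bar z_1+|z_2|^2+i|z_3|^2$, and define $M\subset\C^4$ by $w=z_2f$. Then $Q=z_2\bar z_1$ is not flat and has elliptic directions, and $S=\{z_2=w=0\}$. Off $S$, the manifold is equivalent to the graph of $f$, which is a product of two Heisenberg hypersurfaces and so is minimal. The CR function $f$ is not holomorphic on the complex manifold $S$, so it cannot be approximated.
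\end{example}

\begin{example}
Let $\omega=e^{2\pi i/3}$, and consider any smooth manifold
\[
w=|z_1|^2+\omega|z_2|^2+\omega^2|z_3|^2+O(|z|^3).
\]
Here $\Gamma=\C$. By Corollary~\ref{cor:ext}, all CR functions extend holomorphically to a fixed neighborhood of $0$. Yet at the points with $z=(r,0,0)$, $r\neq0$ small, the Levi form of $M$ has a definite component. Near those points $M$ lies in a strictly pseudoconvex hypersurface, and there are germs of CR functions that do not extend. The singular point thus forces extension at CR points where the local theory gives none.
\end{example}

\begin{remark}\label{rem:sharp}
Suppose $\xi\circ\sL$ is positive definite for some real linear functional $\xi$ on $\sN$. Put $v=(w,\Im\zeta)-G(z,t)$. For large $C$, the function $\varphi=-\xi(v)+C|v|^2$ is strictly plurisubharmonic near $0$ and vanishes on $M$. Hence $\xi(v)\geq0$ on $\widehat K$ for small $K$. If one such $\xi$ exists, these functionals are dense in the dual cone of $\sL(\C^n)$. So Theorem~\ref{thm:hull} then fails for every direction outside the closed convex hull of $\sL(\C^n)$.

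Moreover, the Levi polynomial $P$ of $\varphi$ at $0$ has $\Re P<0$ on $M\setminus\{0\}$ near $0$. Thus $\sqrt{-P}$ is a CR function with no holomorphic extension to a neighborhood of $0$. On the other hand, $\Gamma=\sN$ if $\xi\circ\sL$ is indefinite for every $\xi\neq0$. Under the hypotheses of Theorem~\ref{thm:main}, the Levi form therefore decides extension to a full neighborhood except in the semidefinite borderline case, as it does at CR points.
\end{remark}

\end{document}
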